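\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\mfm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\brk}{brk}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{teor}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Waring rank of arbitrary powers of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Waring rank of every power of the quadratic form $q_n=x_1^2+\dots+x_n^2$ up to a factor which is polynomial in $n$ and independent of the exponent. Over both the real and the complex numbers, the rank of $q_n^s$ lies between the catalecticant bound $\binom{s+n-1}{n-1}$ and $4400\,n^5$ times this bound. For every large $s$ it is therefore smaller than the generic rank by a factor $2^{n-O(\log n)}$. A similar upper bound holds for every polynomial in a fixed number of quadratic forms. The proof expresses such a form through a few derivatives of Gaussian series, which are then decomposed by a deformation whose degree in the parameter does not depend on $s$. We also obtain signed cubature formulas of arbitrarily high degree for the sphere, the ball and the simplex, whose size is optimal up to a factor polynomial in the dimension.
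\end{abstract}
\maketitle

\section*{Introduction}
\noindent The \textit{Waring rank} $\rk_\bbK f$ of a form $f$ of degree $d$ over a field $\bbK$ is the least number of $d$-th powers of linear forms, defined over $\bbK$, whose span contains $f$. One of the oldest instances of the problem of computing it concerns the powers of
\[
q_n=x_1^2+\dots+x_n^2.
\]
Their decompositions enter Hilbert's solution of Waring's problem, and the real ones are equivalent to cubature formulas on the sphere. We refer to the memoir \cite{Rez92} of B.~Reznick for the history. It is shown there that the catalecticant matrices of $q_n^s$ have maximal rank. Writing $\brk$ for the border rank, this gives
\begin{equation}
\label{lower}
\rk_\bbR(q_n^s)\geq\rk_\bbC(q_n^s)\geq\brk(q_n^s)\geq T_{n,s}:=\binom{s+n-1}{n-1}.
\end{equation}
For $n=2$ these are all equalities \cite[Theorem 9.5]{Rez92}. For $n=3$, C.~Flavi proved in \cite{Fla22} that the last one is an equality, leaving the rank open.

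The published upper bounds are effective when $s$ is small compared with $n$. J.~Buczy\'nski, K.~Han, M.~Mella and Z.~Teitler asked in \cite[Section 4.5]{BHMT18} when the rank of $q_n^s$ is smaller than the generic rank. C.~Flavi showed in \cite{Fla23} that this happens for $n>(2s-1)^2$, by means of decompositions of size about $2^{s-1}T_{n,s}$ for fixed $s$ and large $n$. Related cubature formulas of fixed degree are constructed in \cite{NR99} and \cite{HN07}.

Much less is known when $s$ is large. For fixed $n$ and $s\to\infty$, the generic rank is asymptotic to $(2^{n-1}/n)\,T_{n,s}$, by the theorem of J.~Alexander and A.~Hirschowitz \cite{AH95}. We know of no published upper bound for the rank of $q_n^s$ in this range which comes within a subexponential factor of \eqref{lower}. Indeed, it is conjectured at the end of the introduction of \cite{Fla24} that, for fixed $n$, the rank of $q_n^s$ eventually exceeds the generic rank.

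In this paper we prove that \eqref{lower} is always sharp up to a factor which is polynomial in the number of variables alone.

\begin{teor}
Let $\bbK$ be $\bbR$ or $\bbC$, and let $n\geq3$ and $s\geq1$. For every non-degenerate quadratic form $g$ in $n$ variables over $\bbK$,
\[
\binom{s+n-1}{n-1}\leq\rk_\bbK(g^s)\leq4400\,n^5\binom{s+n-1}{n-1}.
\]
Moreover, for arbitrary quadratic forms $g_1,\dots,g_k$ in $n$ variables and every form $F$ of degree $s$ in $k$ variables over $\bbK$,
\[
\rk_\bbK F(g_1,\dots,g_k)\leq(10kn)^{3k+4}\binom{s+n-1}{n-1}.
\]
\end{teor}

A degenerate quadratic form is non-degenerate in fewer variables, so the powers of all quadratic forms are covered. For $s\geq n^2$, the ratio between the rank of $q_n^s$ and the generic rank turns out to be $2^{-n+O(\log n)}$. In particular, the conjecture above fails for every $n\geq50$, by a margin exponential in $n$ (Corollary~\ref{cor generic}). We do not determine the rank exactly, and we do not claim that the exponent $5$ is optimal.

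In Section~\ref{sec prelim} we translate the problem into the approximation of a power series in $m=n-1$ variables by sums of exponentials. Sections~\ref{sec one} and~\ref{sec prod} provide an auxiliary estimate for series which are products of univariate ones. We use there the truncated tensor product of S.~A.~Smolyak \cite{Smo63}, and we remove a deformation parameter by interpolation, as D.~Bini does in \cite{Bin80}. Interpolation usually costs a factor that grows with the degree. We avoid this by freezing the top coefficients of the polynomials whose roots are deformed.

The series attached to $q_n^s$ is not a product. It is a combination of $s+1$ Gaussian series $e^{tq_m}$, but treating these separately would lose a factor $s$, and for large $s$ the result would be worse than the generic rank. In Section~\ref{sec rank} we show that $m$ Gaussian series suffice, if we may apply to them differential operators of order at most $2s/m$. This raises the degree by a factor $1+1/m$, and hence the number of terms only by a bounded factor. Section~\ref{sec conseq} collects the consequences.

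\section{Preliminaries}
\label{sec prelim}
\noindent Throughout the paper, $\bbK$ is $\bbR$ or $\bbC$, and $0\in\bbN$. Let $\mfm$ be the maximal ideal of $\bbK[[x_1,\dots,x_m]]$. The ring $\bbK[y_1,\dots,y_m]$ acts on power series by the apolarity action, defined by $y_i\circ G=\partial G/\partial x_i$. For $a\in\bbK^m$ we have
\begin{equation}
\label{eigen}
\phi\circ e^{a\cdot x}=\phi(a)\,e^{a\cdot x}.
\end{equation}

\begin{defn}
For $G\in\bbK[[x_1,\dots,x_m]]$ and $d\in\bbN$, we denote by $N_d(G)$ the least $r$ such that
\[
G\equiv\sum_{i=1}^rw_i\,e^{a_i\cdot x}\pmod{\mfm^{d+1}}
\]
for some $w_i\in\bbK$ and $a_i\in\bbK^m$.
\end{defn}

The function $N_d$ is subadditive and invariant under linear changes of variables, and it depends only on the class of $G$ modulo $\mfm^{d+1}$. An operator $\phi$ of degree at most $c$ maps $\mfm^{d+c+1}$ into $\mfm^{d+1}$. Hence \eqref{eigen} gives
\begin{equation}
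\label{derivative}
N_d(\phi\circ G)\leq N_{d+c}(G)\qquad\text{if }\deg\phi\leq c.
\end{equation}

The link with the Waring rank is dehomogenization in divided powers. Its effect on powers of polynomials is studied by C.~Flavi, J.~Jelisiejew and M.~Micha{\l}ek in \cite{FJM24}.

\begin{lem}
\label{lem hat}
Let $f=\sum_{j=0}^dx_0^{d-j}f_j$, where $f_j$ is a form of degree $j$ in $x_1,\dots,x_m$, and let
\[
\hat f=\sum_{j=0}^d\frac{(d-j)!}{d!}f_j.
\]
Then $\rk_\bbK f\leq N_d(\hat f)$.
\end{lem}
\begin{proof}
The map $f\mapsto\hat f$ is linear and injective. It sends $(x_0+a\cdot x)^d$ to the Taylor polynomial of degree $d$ of $e^{a\cdot x}$.
\end{proof}

For small exponents the following elementary estimate will suffice. It is a finite difference formula, in the spirit of those of A.~Grundmann and H.~M.~M\"oller \cite{GM78} and of the symmetric powers in \cite{FJM24}.

\begin{lem}
\label{lem small}
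For every quadratic form $g$ in $n$ variables,
\[
\rk_\bbK(g^s)\leq\binom{n+s+1}{s}\leq\Bigl(1+\frac sn\Bigr)^2T_{n,s}.
\]
\end{lem}
\begin{proof}
We first find at most $n+1$ pairs $(p_i,\ell_i)$, with $p_i\in\bbK\setminus\{0\}$ and $\ell_i$ a linear form, such that
\[
\sum p_i=1,\qquad\sum p_i\ell_i=0,\qquad\sum p_i\ell_i^2=g.
\]
We diagonalize $g$ and start from the single pair $(1,0)$. To add a term $cx^2$ with $c\neq0$, we take one pair $(p,\ell)$, choose $a\neq b$ with $ab=-c/p$, and replace the pair by
\[
\Bigl(\frac{pb}{b-a},\,\ell+ax\Bigr),\qquad\Bigl(\frac{-pa}{b-a},\,\ell+bx\Bigr).
\]
This preserves the first two sums and adds $cx^2$ to the third.

The homogeneous part of degree $2s$ of $\bigl(\sum p_ie^{\ell_i}-1\bigr)^s$ is now $(g/2)^s$. The same series is a linear combination of the exponentials of the linear forms $\sum\alpha_i\ell_i$, where $\alpha_i\in\bbN$ and $\sum\alpha_i\leq s$. Comparing the parts of degree $2s$ proves the first inequality. The second follows from
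\[
\binom{n+s+1}{s}=\frac{(n+s)(n+s+1)}{n(n+1)}\,T_{n,s}.\qedhere
\]
\end{proof}

\section{Deformations in one variable}
\label{sec one}
\noindent Sums of exponentials in one variable are conveniently described by rational functions. Let $P\in\bbK[y]$ be monic and let $\deg A<\deg P$. Expanding at infinity, we define
\[
\calE\Bigl(\frac AP\Bigr)=\sum_{k\geq0}c_k\frac{x^k}{k!},\qquad\text{where}\quad\frac AP=\sum_{k\geq0}c_k\,y^{-k-1}.
\]
The operator $\calE$ is linear, and each $c_k$ is a polynomial in the coefficients of $A$ and $P$. In particular, these coefficients may depend polynomially on a parameter $t$. If all the roots of $P$ are simple and lie in $\bbK$, then partial fractions give
\begin{equation}
\label{roots}
\calE\Bigl(\frac AP\Bigr)=\sum_{P(a)=0}\frac{A(a)}{P'(a)}\,e^{ax}.
\end{equation}

The dependence on $t$ is mild when the top coefficients of $P$ are constant.

\begin{lem}
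\label{lem degree}
Let $A,P\in\bbK[y,t]$ have degree at most $\delta$ in $t$, with $P$ monic in $y$ and $\deg_yA<\deg_yP$. Suppose that $V=P(y,t)-P(y,0)$ satisfies $\deg_yV\leq\deg_yP-b$ for some $b\geq1$. Then the coefficient of $x^k$ in $\calE(A/P)$ has degree at most $\delta(1+k/b)$ in $t$.
\end{lem}
\begin{proof}
We have
\[
\frac AP=\sum_{l\geq0}\frac{(-V)^lA}{P(y,0)^{l+1}}.
\]
The $l$-th summand has degree at most $\delta(l+1)$ in $t$. It is $O(y^{-1-lb})$ at infinity, so it contributes to $c_k$ only if $lb\leq k$.
\end{proof}

For the rest of this section we fix integers $b\geq1$, $h\geq2$ and $J\geq0$, and we set
\begin{equation}
\label{parameters}
M=bh,\qquad L=2M-b.
\end{equation}
A block of $M$ exponentials depends on $2M$ parameters, and $L$ of them remain after freezing $b$ coefficients of the denominator. The next lemma shows that, apart from an initial loss, each block controls $L$ further Taylor coefficients. For $1\leq j\leq J$, let $a_j\in\{0,\dots,M-1\}$ be the residue of $bj$ modulo $M$.

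\begin{lem}
\label{lem surjective}
There exist monic polynomials $P_0,\dots,P_J\in\bbR[y]$, each with simple real roots, with $\deg P_0=5M$ and $\deg P_j=M$ for $j\geq1$, such that the following holds for every $0\leq r\leq J$. Every series in $\bbK[[x]]$ is congruent modulo $x^{(r+1)L}$ to
\begin{equation}
\label{tangent}
\calE\Biggl(\frac{U_0}{P_0}+\sum_{1\leq j<r}\biggl(\frac{U_j}{P_j}-\frac{y^{a_j}V_j}{P_j^2}\biggr)\Biggr)
\end{equation}
for some $U_j,V_j\in\bbK[y]$ with $\deg U_j<\deg P_j$ and $\deg V_j<M-b$.
\end{lem}
\begin{proof}
The statement asks for the surjectivity of finitely many linear maps, whose matrices are polynomial in the coefficients of the $P_j$. This condition is Zariski open. The tuples of monic polynomials with simple real roots form a non-empty Euclidean open set, which is Zariski dense. It is therefore enough to check surjectivity for one tuple, regardless of its roots. We put $z=y^M$ and take
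\[
P_0=z^5,\qquad P_j=z-j\quad(j\geq1).
\]

Let $W$ be the space of the rational functions appearing in \eqref{tangent}, and fix $0\leq\rho<M$. The space $W$ contains $y^\rho/z^i$ for $1\leq i\leq5$, and $y^\rho/(z-j)$ for $1\leq j<r$. The exponents available in $y^{a_j}V_j$ are smaller than $2M$, and they cover all the residues modulo $M$ except $a_j-b,\dots,a_j-1$. Since
\[
\frac{y^{\rho+M}}{(z-j)^2}=\frac{j\,y^\rho}{(z-j)^2}+\frac{y^\rho}{z-j},
\]
the space $W$ also contains $y^\rho/(z-j)^2$, unless $j-1\equiv\lfloor\rho/b\rfloor\pmod h$. By partial fractions in $z$, it follows that $W$ contains the functions
\begin{equation}
\label{functions}
\frac{y^\rho z^i}{Q_\rho(z)},\qquad0\leq i<u_\rho=\deg Q_\rho,
\end{equation}
where $Q_\rho$ is a monic polynomial. Here $u_\rho=5$ if $r=0$, while for $r\geq1$
\[
u_\rho\geq5+2(r-1)-\Bigl\lceil\frac{r-1}h\Bigr\rceil\geq(r+1)\Bigl(2-\frac1h\Bigr).
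\]
In both cases $Mu_\rho\geq(r+1)L$.

The image of \eqref{functions} under $\calE$ has order exactly $M(u_\rho-i)-\rho-1$ in $x$. As $\rho$ and $i$ vary, these orders include all the integers $k$ with $0\leq k<M\min_\rho u_\rho$. Thus $\calE(W)$ contains a series of each order smaller than $(r+1)L$, which proves surjectivity.
\end{proof}

We now let the $j$-th block appear at order $t^j$, and we use the first-order motion of the earlier blocks to correct the approximation.

\begin{prop}
\label{prop deformation}
Let $G\in\bbK[[x]]$, and let $P_0,\dots,P_J$ be as in Lemma~\ref{lem surjective}. There exist polynomials $A_j(y,t)$ and $P_j(y,t)$ over $\bbK$, for $0\leq j\leq J$, with
\[
P_j(y,0)=P_j,\qquad\deg_y\bigl(P_j(y,t)-P_j\bigr)<\deg P_j-b,\qquad\deg_yA_j<\deg P_j,
\]
such that the series $D_r(x)$ defined by
\[
\sum_{j=0}^Jt^j\,\calE\biggl(\frac{A_j(y,t)}{P_j(y,t)}\biggr)=\sum_{r\geq0}t^rD_r(x)
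\]
satisfy
\begin{equation}
\label{partial sums}
D_0+\dots+D_r\equiv G\pmod{x^{(r+1)L}}\qquad\text{for }0\leq r\leq J.
\end{equation}
\end{prop}
\begin{proof}
We take $P_0(y,t)=P_0$ and $A_0(y,t)=\sum_{l=0}^Jt^lU_{0,l}$. For $j\geq1$ we take
\[
A_j(y,t)=y^{a_j}+\sum_{l=1}^{J-j}t^lU_{j,l},\qquad P_j(y,t)=P_j+\sum_{l=1}^{J-j}t^lV_{j,l}.
\]
The unknown polynomials $U_{j,l},V_{j,l}\in\bbK[y]$ are subject to $\deg U_{j,l}<\deg P_j$ and $\deg V_{j,l}<M-b$.

The series $D_r$ involves only the unknowns with $j+l\leq r$. Those with $j+l=r$ contribute exactly the expression \eqref{tangent}, with $U_j=U_{j,r-j}$ and $V_j=V_{j,r-j}$. Suppose that the unknowns with $j+l<r$ have been chosen. By Lemma~\ref{lem surjective}, we can then choose those with $j+l=r$ so that $D_r$ takes any prescribed value modulo $x^{(r+1)L}$, without changing $D_0,\dots,D_{r-1}$. Formula \eqref{partial sums} follows by induction on $r$.
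\end{proof}

\section{Derivatives of product series}
\label{sec prod}
\noindent We call $G\in\bbK[[x_1,\dots,x_m]]$ a \textit{product series} if, after a linear change of variables over $\bbK$, it can be written as $G_1(x_1)\cdots G_m(x_m)$. We apply the previous deformation to each factor, with the same parameter $t$.

\begin{prop}
\label{prop product}
Let $G$ be a product series, let $b\geq1$ and $h\geq2$, and let $M$ and $L$ be as in \eqref{parameters}. For $J=\lfloor d/L\rfloor$, we have
\[
N_d(G)\leq\Bigl(m+\frac db\Bigr)M^m\binom{J+5m+1}{m+1}.
\]
\end{prop}
\begin{proof}
Applying Proposition~\ref{prop deformation} to $G_i$, we get polynomials $A_{i,j}(y,t)$ and $P_{i,j}(y,t)$, and series $D_{i,r}(x_i)$. We write $E_{i,j}(x_i,t)=\calE(A_{i,j}/P_{i,j})$. For $\delta\in\bbN$, let $\tau_\delta$ be the operator that sums the coefficients of $t^0,\dots,t^\delta$ in a series.

By \eqref{partial sums}, the series $D_{i,r}$ is divisible by $x_i^{rL}$ for $r\leq J$. Since $(J+1)L>d$, we obtain, modulo $\mfm^{d+1}$,
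\begin{align}
\label{smolyak}
G&\equiv\sum_{r_1+\dots+r_m\leq J}\ \prod_{i=1}^mD_{i,r_i}=\tau_J\Biggl(\prod_{i=1}^m\sum_{j=0}^Jt^jE_{i,j}\Biggr)\\
\nonumber&=\sum_{\mathbf j\in\bbN^m,\ |\mathbf j|\leq J}\tau_{J-|\mathbf j|}\Biggl(\prod_{i=1}^mE_{i,j_i}\Biggr).
\end{align}

Fix $\mathbf j$ and put $\delta=J-|\mathbf j|$. The corresponding summand does not change if we delete from each $A_{i,j_i}$ and $P_{i,j_i}$ the terms of degree greater than $\delta$ in $t$. Let $\Pi(x,t)$ be the product of the $m$ series obtained from these truncated polynomials. By Lemma~\ref{lem degree}, the coefficient of $x^\beta$ in $\Pi$, for $|\beta|\leq d$, has degree at most
\[
D=\lfloor\delta(m+d/b)\rfloor
\]
in $t$. On the polynomials of degree at most $D$, the functional $\tau_\delta$ is a linear combination of the evaluations at any $D+1$ distinct real numbers $t_0,\dots,t_D$. Hence $\tau_\delta(\Pi)$ is, modulo $\mfm^{d+1}$, a linear combination of the series $\Pi(x,t_\nu)$.

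We take the numbers $t_\nu$ so close to zero that all the truncated denominators still have simple roots lying in $\bbK$. By \eqref{roots}, each $\Pi(x,t_\nu)$ is then a combination of at most $M^m\prod_i\kappa_{j_i}$ exponentials, where $\kappa_0=5$ and $\kappa_j=1$ for $j\geq1$. As $D+1\leq(\delta+1)(m+d/b)$, formula \eqref{smolyak} gives
\[
N_d(G)\leq\Bigl(m+\frac db\Bigr)M^m\sum_{|\mathbf j|\leq J}\bigl(J-|\mathbf j|+1\bigr)\prod_{i=1}^m\kappa_{j_i}.
\]
To estimate the sum, associate with $\mathbf j$ the $\prod_i\kappa_{j_i}$ vectors $\mathbf j'\in\bbN^m$ such that $j_i=\max(j_i'-4,0)$ for all $i$. They satisfy $|\mathbf j'|\leq|\mathbf j|+4m$. The sum is therefore at most
\[
\sum_{|\mathbf j'|\leq J+4m}\bigl(J+4m-|\mathbf j'|+1\bigr)=\binom{J+5m+1}{m+1}.\qedhere
\]
\end{proof}

If $b$ is proportional to $d$, then both $J$ and the number of interpolation points are bounded independently of $d$. This leads to the estimate that we will use.

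\begin{cor}
\label{cor product}
Let $m\geq2$ and $d\geq10m^3$. If $G$ is a product series and $\deg\phi\leq d/m$, then
\[
N_d(\phi\circ G)\leq4400\,m^4\binom{\lfloor d/2\rfloor+m}{m}.
\]
\end{cor}
\begin{proof}
We apply Proposition~\ref{prop product} with $h=m$ and $b=\lfloor d/(10m^3)\rfloor$. Then $d/b\leq20m^3$ and $J\leq20m^3/(2m-1)\leq40m^2/3$, so that
\[
m+\frac db\leq21m^3,\qquad\frac{J+5m+1}{m+1}\leq14m.
\]
Moreover,
\[
M(J+5m)\leq\frac{dm}{2m-1}+5m^2b\leq\frac d2\Bigl(1+\frac1{2m-1}+\frac1m\Bigr)\leq\frac d2\Bigl(1+\frac5{3m}\Bigr).
\]
Consequently, for every $d\geq10m^3$,
\[
N_d(G)\leq294\,m^4\,\frac{\bigl(M(J+5m)\bigr)^m}{m!}\leq294\,e^{5/3}m^4\,\frac{(d/2)^m}{m!}\leq1600\,m^4\,\frac{(d/2)^m}{m!}.
\]
We use this with $d+\lfloor d/m\rfloor$ in place of $d$. By \eqref{derivative},
\[
N_d(\phi\circ G)\leq1600\,m^4\Bigl(1+\frac1m\Bigr)^m\frac{(d/2)^m}{m!}.
\]
The claim follows, since $1600\,e<4400$ and $(d/2)^m/m!\leq\binom{\lfloor d/2\rfloor+m}{m}$.
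\end{proof}

\section{Rank in any number of variables}
\label{sec rank}
\noindent We can now turn to the main statement.

\begin{teo}
\label{teo main}
Let $n\geq3$ and $s\geq1$.
\begin{enumerate}
\item If $g$ is a non-degenerate quadratic form in $n$ variables over $\bbK$, then
\[
T_{n,s}\leq\rk_\bbK(g^s)\leq4400\,n^5\,T_{n,s}.
\]
\item If $g_1,\dots,g_k$ are quadratic forms in $n$ variables and $F$ is a form of degree $s$ in $k$ variables, all over $\bbK$, then
\[
\rk_\bbK F(g_1,\dots,g_k)\leq(10kn)^{3k+4}\,T_{n,s}.
\]
\end{enumerate}
\end{teo}

The reduction to Corollary~\ref{cor product} rests on two lemmas. The first is the classical fact underlying Hermite's approximations of the exponential function. It lets us trade the number of exponentials for the degree of their coefficients.

\begin{lem}
\label{lem hermite}
Let $S_1,\dots,S_p\subset\bbK$ be sets of $B$ elements each, and let $K\geq1$. Every polynomial $H(u_1,\dots,u_p)$ can be written as
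\[
H\equiv\sum_{t\in S_1\times\dots\times S_p}R_t(u)\,e^{t\cdot u}\pmod{\bigl(u_1^{BK},\dots,u_p^{BK}\bigr)},
\]
where the polynomials $R_t$ have degree less than $K$ in each variable.
\end{lem}
\begin{proof}
For $p=1$, the functions $u^le^{tu}$, with $t\in S_1$ and $0\leq l<K$, span the kernel of the differential operator $\prod_{t\in S_1}(\partial_u-t)^K$. This operator has order $BK$, so the first $BK$ Taylor coefficients of an element of its kernel can be prescribed arbitrarily. The general case follows by taking tensor products.
\end{proof}

By a \textit{Gaussian series} we mean a series $e^{Q+\ell}$, where $Q$ is a non-degenerate quadratic form and $\ell$ is a linear form in $x_1,\dots,x_m$. Diagonalizing $Q$ shows that it is a product series. For such a series, multiplication by a polynomial can be replaced by differentiation.

\begin{lem}
\label{lem gaussian}
Let $G$ be a Gaussian series and let $R\in\bbK[x_1,\dots,x_m]$ have degree at most $c$. Then $RG=\phi\circ G$ for some $\phi\in\bbK[y_1,\dots,y_m]$ of degree at most $c$.
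\end{lem}
\begin{proof}
The linear map $\phi\mapsto(\phi\circ G)/G$ takes values in the polynomials and does not increase degrees. On the associated graded spaces it is the substitution $y_i\mapsto\partial Q/\partial x_i$, which is an isomorphism because $Q$ is non-degenerate. Hence the map is bijective on the polynomials of degree at most $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo main}]
The lower bound is \eqref{lower}, since $g$ is equivalent to $q_n$ over $\bbC$. For the upper bounds, put $m=n-1$ and $d=2s$.

Suppose first that $s<5m^3$. By Lemma~\ref{lem small}, the $s$-th power of any quadratic form in $n$ variables has rank at most $36n^4T_{n,s}$, which proves (1). The form $F$ is a linear combination of at most $\binom{s+k-1}{k-1}\leq(5n^3)^{k-1}$ powers of linear forms. Therefore
\[
\rk_\bbK F(g_1,\dots,g_k)\leq36n^4(5n^3)^{k-1}T_{n,s},
\]
which proves (2).

From now on let $s\geq5m^3$. By Lemma~\ref{lem gaussian} and Corollary~\ref{cor product}, for every Gaussian series $G$ we have
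\begin{equation}
\label{one gaussian}
N_d(RG)\leq4400\,m^4\,T_{n,s}\qquad\text{if }\deg R\leq d/m.
\end{equation}

For (1), choose coordinates such that $g=cx_0^2+Q$, with $Q$ non-degenerate in $x_1,\dots,x_m$. If $f=g^s$, then $\hat f=H(Q)$ for a polynomial $H$ in one variable. We apply Lemma~\ref{lem hermite} with $S_1=\{1,\dots,m\}$ and $K=\lfloor s/m\rfloor+1$. Since $mK>s$, we get
\[
\hat f\equiv\sum_{t=1}^mR_t(Q)\,e^{tQ}\pmod{\mfm^{d+1}}.
\]
Each $R_t(Q)$ has degree at most $2(K-1)\leq d/m$. Lemma~\ref{lem hat} and \eqref{one gaussian} now give
\[
\rk_\bbK(g^s)\leq N_d(\hat f)\leq4400\,m^5\,T_{n,s}.
\]

For (2), write $g_i=c_ix_0^2+x_0\ell_i+Q_i$, where $\ell_i$ and $Q_i$ are forms of degree $1$ and $2$ in $x_1,\dots,x_m$. Let $f=F(g_1,\dots,g_k)$. The coefficient of each power of $x_0$ in $f$ is a polynomial in the $\ell_i$ and the $Q_i$, and so is $\hat f$. We regard $\hat f$ as a polynomial in the $p=2k+1$ forms
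\[
(u_1,\dots,u_p)=(\ell_1,\dots,\ell_k,Q_1,\dots,Q_k,q_m).
\]
Put $B=2pm$ and $K=\lfloor d/B\rfloor+1$, and take $S_1=\dots=S_{p-1}=\{1,\dots,B\}$. Once $t_1,\dots,t_{p-1}$ are given, the quadratic part of $t\cdot u$ is degenerate for only finitely many values of $t_p$. We can thus choose a set $S_p$ of $B$ elements such that $e^{t\cdot u}$ is a Gaussian series for every $t\in S_1\times\dots\times S_p$.

Since $BK>d$, Lemma~\ref{lem hermite} expresses $\hat f$, modulo $\mfm^{d+1}$, as a sum of $B^p$ series $R_t(u)e^{t\cdot u}$. As a polynomial in $x$, each $R_t(u)$ has degree at most $2p(K-1)\leq d/m$. By Lemma~\ref{lem hat} and \eqref{one gaussian},
\[
\rk_\bbK f\leq4400\,m^4(2pm)^p\,T_{n,s}\leq(10n)^4(6kn)^{2k+1}\,T_{n,s}\leq(10kn)^{3k+4}\,T_{n,s}.\qedhere
\]
\end{proof}

\section{Generic rank and cubature formulas}
\label{sec conseq}
\noindent Let $r_{\mathrm{gen}}(n,2s)$ be the rank of a general complex form of degree $2s$ in $n$ variables. For $s\geq3$, it equals $\bigl\lceil\binom{2s+n-1}{n-1}/n\bigr\rceil$ by \cite{AH95}.

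\begin{cor}
\label{cor generic}
For $n\geq3$ and $s\geq n^2$,
\[
\frac n{2^n}\leq\frac{\rk_\bbK(q_n^s)}{r_{\mathrm{gen}}(n,2s)}\leq\frac{12000\,n^6}{2^n}.
\]
In particular, the rank of $q_n^s$ is subgeneric for all $n\geq50$ and $s\geq n^2$.
\end{cor}
\begin{proof}
We have
\[
\binom{2s+n-1}{n-1}=2^{n-1}\,T_{n,s}\prod_{i=1}^{n-1}\Bigl(1-\frac i{2(s+i)}\Bigr).
\]
The product is at most $1$ and at least $1-n^2/(4s)\geq3/4$. Hence
\[
\frac38\cdot\frac{2^n}n\,T_{n,s}\leq r_{\mathrm{gen}}(n,2s)\leq\frac{2^n}n\,T_{n,s},
\]
and Theorem~\ref{teo main} gives both inequalities. Finally, $12000\,n^6<2^n$ for $n\geq50$.
\end{proof}

A \textit{signed cubature formula} of degree $d$ for a measure $\mu$ is an identity
\[
\int\phi\,d\mu=\sum_iw_i\,\phi(a_i),
\]
valid for all polynomials $\phi$ of degree at most $d$, with real nodes $a_i$ and real weights $w_i$. For a measure on $\bbR^m$, the least possible number of nodes is $N_d(G_\mu)$, computed over $\bbR$, where $G_\mu$ is the formal series $\int e^{a\cdot x}\,d\mu(a)$.

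\begin{cor}
\label{cor cubature}
\begin{enumerate}
\item For $n\geq3$ and $s\geq1$, the uniform measure on $S^{n-1}$ has a signed cubature formula of degree $2s+1$ with at most $8800\,n^5\,T_{n,s}$ nodes, all on the sphere. Every such formula has at least $T_{n,s}$ nodes.
\item For $m\geq2$ and $d\geq10m^3$, the Lebesgue measure on a ball or on a simplex in $\bbR^m$ has a signed cubature formula of degree $d$ with at most $4400\,m^5\binom{\lfloor d/2\rfloor+m}m$ nodes in $\bbR^m$. Every such formula has at least $\binom{\lfloor d/2\rfloor+m}m$ nodes.
\end{enumerate}
\end{cor}
\begin{proof}
The lower bounds are classical. A non-zero form of degree $s$ in case (1), or a non-zero polynomial of degree at most $d/2$ in case (2), cannot vanish at all the nodes, because its square has positive integral.

The integral of $(a\cdot x)^{2s}$ over $a\in S^{n-1}$ is a positive multiple of $q_n^s$. Hence a real decomposition of $q_n^s$ gives a formula on the sphere which is exact on the forms of degree $2s$. Multiplying by powers of $q_n$, we see that it is also exact on the forms of smaller even degree. Splitting each weight between two antipodal nodes makes it exact on all odd forms as well. Thus (1) follows from Theorem~\ref{teo main}.

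For a ball centered at the origin, $G_\mu$ is a power series in $q_m$. As in the proof of Theorem~\ref{teo main}(1), it is congruent modulo $\mfm^{d+1}$ to a sum of $m$ series $\phi_t\circ e^{tq_m}$ with $\deg\phi_t\leq d/m$. Corollary~\ref{cor product} gives the bound.

For the standard simplex, $G_\mu=\sum_jh_j/(j+m)!$, where $h_j$ is the complete symmetric polynomial of degree $j$. Consider the product series $G=\prod_i(1-x_i)^{-1}=\sum_jh_j$ and the operator $\sigma=y_1+\dots+y_m$. Since $\sigma\circ h_{j+1}=(m+j)h_j$, we have
\[
\sigma^l\circ G(tx)=\sum_{j\geq0}t^{j+l}(m+j)(m+j+1)\cdots(m+j+l-1)\,h_j.
\]
For $t=1,\dots,m$ and $0\leq l\leq\lfloor d/m\rfloor$, these sequences of coefficients span the solutions of a linear recurrence of order $m(\lfloor d/m\rfloor+1)>d$. Their first $d+1$ terms therefore span $\bbR^{d+1}$. So $G_\mu$ is congruent modulo $\mfm^{d+1}$ to a sum of $m$ series $\phi_t\circ G(tx)$ with $\deg\phi_t\leq d/m$, and Corollary~\ref{cor product} applies again.
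\end{proof}

\begin{rem}
The real case of Theorem~\ref{teo main} needs coefficients of both signs. Suppose that $n\to\infty$ and $s/n$ tends to a positive constant. Then, by a result of A.~Salmon \cite[Theorem A and Corollary C]{Sal26}, the size of every cubature formula of degree $2s$ on $S^{n-1}$ with positive weights exceeds $T_{n,s}$ by a factor exponential in $n$. The same therefore holds for the representations of $q_n^s$ as sums of $2s$-th powers of real linear forms, which are the ones considered in \cite{Rez92}.
\end{rem}

\begin{thebibliography}{BHMT18}
\bibitem[AH95]{AH95} J.~Alexander and A.~Hirschowitz, \textit{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.
\bibitem[Bin80]{Bin80} D.~Bini, \textit{Relations between exact and approximate bilinear algorithms. Applications}, Calcolo \textbf{17} (1980), 87--97.
\bibitem[BHMT18]{BHMT18} J.~Buczy\'nski, K.~Han, M.~Mella and Z.~Teitler, \textit{On the locus of points of high rank}, Eur. J. Math. \textbf{4} (2018), 113--136.
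\bibitem[Fla22]{Fla22} C.~Flavi, \textit{Border rank of powers of ternary quadratic forms}, arXiv preprint (2022).
\bibitem[Fla23]{Fla23} C.~Flavi, \textit{Upper bounds for the rank of powers of quadrics}, arXiv:2305.06470.
\bibitem[Fla24]{Fla24} C.~Flavi, \textit{Decompositions of powers of quadrics}, arXiv:2411.03161.
\bibitem[FJM24]{FJM24} C.~Flavi, J.~Jelisiejew and M.~Micha{\l}ek, \textit{Symmetric powers: structure, smoothability, and applications}, arXiv preprint (2024).
\bibitem[GM78]{GM78} A.~Grundmann and H.~M.~M\"oller, \textit{Invariant integration formulas for the $n$-simplex by combinatorial methods}, SIAM J. Numer. Anal. \textbf{15} (1978), 282--290.
\bibitem[HN07]{HN07} A.~Hinrichs and E.~Novak, \textit{Cubature formulas for symmetric measures in higher dimensions with few points}, Math. Comp. \textbf{76} (2007), 1357--1372.
\bibitem[NR99]{NR99} E.~Novak and K.~Ritter, \textit{Simple cubature formulas with high polynomial exactness}, Constr. Approx. \textbf{15} (1999), 499--522.
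\bibitem[Rez92]{Rez92} B.~Reznick, \textit{Sums of even powers of real linear forms}, Mem. Amer. Math. Soc. \textbf{96} (1992), no.~463.
\bibitem[Sal26]{Sal26} A.~Salmon, \textit{The linear programming exponent of spherical designs}, arXiv:2612.00830.
\bibitem[Smo63]{Smo63} S.~A.~Smolyak, \textit{Quadrature and interpolation formulas for tensor products of certain classes of functions}, Dokl. Akad. Nauk SSSR \textbf{148} (1963), 1042--1045.
\end{thebibliography}

\end{document}
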